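\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\tp[1]{\,{}^t\!#1}
\newcommand\pat[1]{\mathsf{#1}}
\newcommand\per[1]{[\overline{#1}]}
\newcommand\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand\vect[2]{\begin{pmatrix}#1\\#2\end{pmatrix}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{N}

\begin{document}

\title[A closed formula for Mercat's continued fractions]
{A closed formula for Mercat's uniformly bounded periodic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mercat showed that a quasi-palindromic continued fraction generates an
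infinite sequence of uniformly bounded periodic continued fractions in the
same quadratic field. We give a short proof by writing down the values of such
a sequence: they are the images of a geometric progression under one M\"obius
map defined over the field. Hence they lie in the field and are pairwise
distinct. If the original partial quotients are at most $m$, the new ones are
at most $m+3$, which gives Mercat's bound $2m+1$ for all $m\ge2$. For $m=1$ we
show that the bound $2m+1$ is false and that $m+3$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every periodic continued fraction generates a real quadratic field, and
inserting a few terms in the period usually changes that field. Some periods,
however, can be stretched indefinitely without changing it. All the numbers
\begin{gather*}
\per{2,3,1,2,\,2,1,3,3}\\
\per{2,3,1,2,\,\mathbf{2},\,2,1,3,3,\,\mathbf{2}}\\
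\per{2,3,1,2,\,\mathbf{2,2},\,2,1,3,3,\,\mathbf{2,2}}\\
\dots
\end{gather*}
belong to $\Q(\sqrt2)$, for instance. Wilson \cite{wilson} found families with
bounded partial quotients in every real quadratic field, and McMullen
\cite{mcmullen} explained them in terms of closed geodesics. Mercat
\cite{mercat} then showed that the repeated block can be prescribed, provided
it has the symmetry seen in the expansion of a square root. This note proves
Mercat's theorem by computing the values of the continued fractions.

\subsection{Continued fractions}

A \emph{word} is a finite sequence of integers, called its letters. It is
\emph{positive} if all its letters are at least $1$. We write $\pat W^n$ for $n$
copies of $\pat W$ and $\tp{\pat W}$ for $\pat W$ read backwards. If $\pat W$ is
positive and nonempty, $\per{\pat W}$ is the purely periodic continued fraction
with period $\pat W$.

\begin{define}[\cite{mercat}]
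A positive word $\pat A=(a_0,a_1,a_2,\dots,a_2,a_1)$, made of one letter followed
by a possibly empty palindrome, is called \emph{quasi-palindromic}.
\end{define}

\begin{thm}\label{main}
Let $\pat A$ be a quasi-palindromic word with letters at most $m$, and suppose
that $\per{\pat A}\in\Q(\sqrt\delta)$. There are positive words $\pat B$ and
$\pat C$, with letters at most $m+3$, such that the numbers
\[
y_n=\per{\pat B,\pat A^n,\pat C,\tp{\pat A}^n},\qquad n\ge0,
\]
lie in $\Q(\sqrt\delta)$ and are pairwise distinct.
\end{thm}

Mercat's statement \cite[Th\'eor\`eme 1.2]{mercat} asks for a nonconstant
sequence and has the bound $2m+1$. For $m\ge2$ it follows from
Theorem~\ref{main}, since then $m+3\le 2m+1$. For $m=1$ we get $4$ instead of
$3$. In this one case the bound stated in \cite{mercat} is false:

\begin{prop}\label{four}
Let $\pat B$ and $\pat C$ be words with letters in $\{1,2,3\}$. If
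$\per{\pat B,1^n,\pat C,1^n}$ lies in $\Q(\sqrt5)$ for infinitely many $n$, then
all the letters of $\pat B$ and $\pat C$ equal $1$, so the sequence is constant.
\end{prop}

For a positive nonsquare integer $\delta$, the number
$\sqrt\delta+\lfloor\sqrt\delta\rfloor$ is purely periodic, with a
quasi-palindromic period whose letters are at most $2\lfloor\sqrt\delta\rfloor$
(see \cite{perron}). Wilson's theorem therefore follows in this form.

\begin{cor}
The field $\Q(\sqrt\delta)$ contains infinitely many purely periodic continued
fractions with partial quotients at most $2\lfloor\sqrt\delta\rfloor+3$.
\end{cor}

Mercat also proved that Zaremba's conjecture gives a bound independent of
$\delta$, and a proof of that conjecture has been announced by Zhang
\cite{zhang}. That route does not prescribe the shape of the periods, and it is
not used here.

\subsection{Earlier proofs}

The proof in \cite[\S\S2--3]{mercat} characterizes the matrices of positive
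words and establishes a factorization theorem for integer matrices of rank one.
It obtains $\pat B$ and $\pat C$ by factoring an auxiliary singular matrix, and
identifies the field through trace identities and a discriminant. The bound and
the nonconstancy are left to an inspection of the six explicit families of
\cite[Proposition 7.1]{mercat}. The two variants in \cite[\S6]{mercat} rely on
the same factorization. Kadyrov, Kazin, Orynbassar and Shynarbek \cite{kkos}
verify the trace identity directly for two of Mercat's constructions. They
distinguish the terms by determining the least periods, which takes a separate
argument: a gcd computation in one case, the Fine--Wilf theorem in the other.

Here we exhibit an eigenvector of the matrix of the period. What makes this
possible is that $\binom{a_0}{2}$ is the sum of the two conjugate eigenvectors of
the matrix of $\pat A$. The resulting formula for $y_n$ gives the field and the
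distinctness together, for every $\pat A$. No factorization theorem,
discriminant or analysis of periods is needed.

Several ingredients are borrowed. The patterns $(j+1,j-1)$ and $(h,1,3,h)$ occur
in \cite[Proposition 7.1]{mercat} for odd $a_0$, and a bound $m+O(1)$ can also be
read off that proposition. Conjugating matrices of the form $u\tp u+J$ as in
\eqref{H} below is used in \cite{mercat} and \cite{kkos}; it is a matrix version
of the folding lemma of Mend\`es France (see \cite{vdp}). Finally, our eigenvector
resembles the lattices $U^n+U^{-n}S$, with $S$ an involution, that McMullen uses
in \cite{mcmullen}.

\medskip

Section~\ref{s:mat} sets up the matrix notation, and Section~\ref{s:proof} proves
Theorem~\ref{main}. Section~\ref{s:four}, on which the theorem does not depend,
proves Proposition~\ref{four}. Section~\ref{s:ex} gives examples.

\section{Matrices of words}\label{s:mat}

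\subsection{Notation}

Put
\[
T_i=\mat i110,\qquad J=\mat01{-1}0,\qquad E=\mat01{-1}1 .
\]
The matrix of a word $\pat W=(i_1,\dots,i_k)$ is
$T_{\pat W}=T_{i_1}\cdots T_{i_k}$. Reversing a word transposes its matrix.
Invertible matrices act on numbers as M\"obius maps, so that
$T_i\cdot z=i+1/z$. A prime denotes Galois conjugation.

\subsection{Two elementary lemmas}

The first lemma is classical.

\begin{lemma}\label{eigen}
Let $\pat W$ be a nonempty positive word. Then $x=\per{\pat W}$ is a quadratic
irrational with $x>1$ and $x'<0$. The vectors $\binom x1$ and $\binom{x'}1$ are
eigenvectors of $T_{\pat W}$, with conjugate eigenvalues
$\lambda,\lambda'\in\Q(x)$ satisfying $\lambda>1>|\lambda'|$.
\end{lemma}

\begin{proof}
Write $T_{\pat W}=(w_{ij})$, so that $w_{12},w_{21}\ge1$ and $w_{22}\ge0$. The
irrational number $x>1$ is fixed by $T_{\pat W}$, that is,
\begin{equation}\label{fix}
w_{21}x^2-(w_{11}-w_{22})x-w_{12}=0 .
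\end{equation}
Hence $xx'<0$. The eigenvalue of $\binom x1$ is $\lambda=w_{21}x+w_{22}>1$.
Conjugation gives the other eigenvector, and
$\lambda\lambda'=\det T_{\pat W}=\pm1$.
\end{proof}

For an integer $a\ge1$, define the word
\[
\pat G_a=
\begin{cases}
(h,1,3,h)&\text{if }a=2h+1,\\
(h,3,1,h-1)&\text{if }a=2h.
\end{cases}
\]

\begin{lemma}\label{ident}
For all integers $i,j$ and $a\ge1$,
\begin{enumerate}
\item[(i)] $T_iT_0T_j=T_{i+j}$;
\item[(ii)] $T_{j+1}T_{j-1}=T_jT_iET_iT_j$;
\item[(iii)] $T_{\pat G_a}=u\tp u+J$, where $u=\binom a2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identity (i) is immediate. For (ii), we have
\[
T_iET_i=\mat1{-1}10,\qquad
T_j\mat1{-1}10T_j=\mat{j^2}{j+1}{j-1}1=T_{j+1}T_{j-1}.
\]
For (iii), group the letters in pairs. According as $a$ is odd or even,
$T_{\pat G_a}$ is
\[
\mat{h+1}h11\mat{3h+1}3h1\quad\text{or}\quad\mat{3h+1}h31\mat h1{h-1}1 ,
\]
and in both cases the product is
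$\left(\begin{smallmatrix}a^2&2a+1\\2a-1&4\end{smallmatrix}\right)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Let $A=T_{\pat A}$ and $x=\per{\pat A}$, and let $\lambda>1$ be the eigenvalue
given by Lemma~\ref{eigen}. We prove the following more precise statement.

\begin{thm}\label{formula}
There are positive words $\pat B$ and $\pat C$, with letters at most $m+3$, such
that for all $n\ge0$
\begin{equation}\label{closed}
\per{\pat B,\pat A^n,\pat C,\tp{\pat A}^n}
=K\cdot\left(x-\frac{x-x'-1}{1+(\lambda/\lambda')^{n+4}}\right),
\qquad K=\tp A^3E\in GL_2(\Z).
\end{equation}
\end{thm}

Theorem~\ref{main} follows at once. The right side of \eqref{closed} lies in
$\Q(x)$, and it is an injective function of $n$ because $x-x'>1$ and
$|\lambda/\lambda'|>1$.

\begin{proof}[Proof of Theorem~\ref{formula}]
\emph{The words.} If $\pat A$ has only one letter, put $a_1=a_0$. In all cases
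$\pat A$ ends with $a_1$, and $\pat A^3=(a_0,a_1,\pat R)$ for a nonempty word
$\pat R$, whose first letter we call $r$. Set
\[
\pat B=(\tp{\pat R},\,a_1+1,\,a_1-1,\,\pat R),\qquad
\pat C=(\pat A,\,\pat G_{a_0},\tp{\pat A}).
\]
A zero occurs only in the following cases, and Lemma~\ref{ident}(i) lets us
remove it without changing the matrix of the word:
\[
\begin{array}{lrcl}
\text{in $\pat B$, if $a_1=1$:}&(2,0,r)&\longrightarrow&(r+2),\\
\text{in $\pat C$, if $a_0=2$:}&(1,0,a_1)&\longrightarrow&(a_1+1),\\
\text{in $\pat C$, if $a_0=1$:}&(a_1,0,1,3,0,a_1)&\longrightarrow&(a_1+1,a_1+3).
\end{array}
\]
Now $\pat B$ and $\pat C$ are positive, with letters at most $m+3$. By
Lemma~\ref{ident}(ii) and (iii),
\[
T_{\pat B}=\tp A^3EA^3,\qquad T_{\pat C}=A(u\tp u+J)\tp A,
\qquad\text{where } u=\vect{a_0}2 .
\]
So, with $N=n+4$, the matrix $M=T_{\pat B}A^nT_{\pat C}\tp A^n$ of the period
satisfies
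\begin{equation}\label{conj}
K^{-1}MK=HE,\qquad\text{where } H=A^N(u\tp u+J)\tp A^N .
\end{equation}

\emph{The symmetry.} The matrix of a palindrome is symmetric, so $A$ has the form
\[
A=\mat{a_0}110\mat pqq*=\mat{a_0p+q}*pq .
\]
By \eqref{fix}, $x+x'=a_0$. In other words, $u=\binom x1+\binom{x'}1$. Putting
$\mu=\lambda^N$, we get
\[
A^Nu=\vect st,\qquad s=\mu x+\mu'x',\qquad t=\mu+\mu'>0 .
\]
Since $XJ\tp X=(\det X)J$ for every $2\times2$ matrix $X$, it follows that
\begin{equation}\label{H}
H=\vect st\begin{pmatrix}s&t\end{pmatrix}+\mu\mu'J .
\end{equation}

\emph{The eigenvector.} Let $v=\binom{s+\mu'}t$. Using only \eqref{H} and
$t-\mu'=\mu$, we find
\[
HEv=H\vect t{\mu-s}
=\mu t\vect st+\mu\mu'\vect{\mu-s}{-t}
=\mu^2v .
\]
By \eqref{conj}, $Kv$ is an eigenvector of $M$ with eigenvalue $\mu^2>1$. By
Lemma~\ref{eigen}, the left side of \eqref{closed} is therefore the image under
$K$ of
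\[
\frac{s+\mu'}t=\frac{\mu x+\mu'(x'+1)}{\mu+\mu'}
=x-\frac{x-x'-1}{1+\mu/\mu'} .\qedhere
\]
\end{proof}

\section{Continued fractions of the form
\texorpdfstring{$\per{\pat B,1^n,\pat C,1^n}$}{[B,1,...,1,C,1,...,1]}}\label{s:four}

We now show that the letter $4$ cannot be avoided when $m=1$. We use the standard
fact that a positive word is determined by its matrix. Indeed, by
Lemma~\ref{eigen} only the empty word has the identity matrix, and two nonempty
words with the same matrix give the same continued fraction. One of them is then
a prefix of the other, and the remaining suffix has the identity matrix.

Let $\varphi=(1+\sqrt5)/2$, and let $\Norm$ be the norm of $\Q(\sqrt5)$. In the
ring of integers $\Z[\varphi]$, the units are the numbers $\pm\varphi^k$, the only
prime above $5$ is $(\sqrt5)$, and $2$ is inert. In particular, an even norm is
divisible by $4$.

\begin{proof}[Proof of Proposition~\ref{four}]
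Write $T=T_1$, $B=T_{\pat B}$ and $C=T_{\pat C}$. The symmetric matrix $T$ has the
orthogonal eigenvectors $e=\binom\varphi1$ and $e'$, with eigenvalues $\varphi$
and $-1/\varphi$. To $M\in GL_2(\Z)$ attach the elements $p(M)=\tp eMe$ and
$q(M)=\tp eMe'$ of $\Z[\varphi]$. If $P$ is the matrix with columns $e,e'$, then
$\tp PMP=\left(\begin{smallmatrix}p&q\\q'&p'\end{smallmatrix}\right)$. So the pair
$(p,q)$ determines $M$, and
\begin{equation}\label{norm}
\Norm(p)-\Norm(q)=\pm5 .
\end{equation}
Note that $p(B)$ and $p(C)$ are positive.

Since $\varphi^{-n}T^n\to e\tp e/(\sqrt5\,\varphi)$, we have
\[
\varphi^{-2n}\Tr(BT^nCT^n)\longrightarrow\gamma=\frac{p(B)p(C)}{5\varphi^2}>0 .
\]
For infinitely many $n$, the larger eigenvalue of $BT^nCT^n$ is a positive unit of
$\Z[\varphi]$, hence a power of $\varphi$. It differs from the trace by less than
$1$. Thus $\gamma$ is a positive limit of powers of $\varphi$, so it is itself such
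a power. Consequently
\[
|\Norm(p(B))|\cdot|\Norm(p(C))|=25 .
\]

Suppose first that both factors equal $5$, and let $M$ be $B$ or $C$. By
\eqref{norm}, $\Norm(q)$ is $0$ or $\pm10$, so $q=0$. Then $Me$ is orthogonal to
$e'$, so $e$ is an eigenvector of $M$. By Lemma~\ref{eigen}, the word of $M$ is
empty or is a period of $\varphi=\per1$. This is the desired conclusion.

Otherwise one of $B$ and $C$, say $M$, has $|\Norm(p)|=25$, so that $p=5\varphi^i$
for some $i$. By \eqref{norm}, $\Norm(q)=25(-1)^i\pm5$ is even, hence divisible by
$4$, hence equal to $20(-1)^i$. Therefore $q=\pm2\sqrt5\,\varphi^j$ with $i-j$ odd.
On the other hand, the matrices
\[
M_-=T_2T_4=\mat9241,\qquad M_+=TT_4T_2T^{-1}=\mat5645
\]
have $(p,q)=(5\varphi^4,-2\sqrt5\,\varphi)$ and $(5\varphi^4,2\sqrt5\,\varphi)$
respectively. So $T^kM_\pm T^l$ has
\[
(p,q)=\bigl(5\varphi^{4+k+l},\ \pm(-1)^l\,2\sqrt5\,\varphi^{1+k-l}\bigr).
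\]
As $i-j$ is odd, the equations $4+k+l=i$ and $1+k-l=j$ have an integer solution.
Then $M=T^kM_\pm T^l$ for one choice of sign. Multiply this equality on the left
and on the right by a large power of $T$. Both sides become matrices of positive
words, and these words must coincide. So the word of $M$ contains a $4$, contrary
to the hypothesis.
\end{proof}

\section{Examples}\label{s:ex}

\begin{ex}
For $\pat A=(2)$ we have $x=\lambda=1+\sqrt2$, $\pat B=(2,3,1,2)$ and
$\pat C=(2,1,3,3)$. This is the sequence shown in the introduction. Here
$K\cdot z=(17-5z)/(7-2z)$, and \eqref{closed} gives $y_0=(55+51\sqrt2)/56$.
\end{ex}

\begin{ex}
For $\pat A=(2,1)$ we have $x=1+\sqrt3$, and a zero is removed from each of
$\pat B$ and $\pat C$. The result is
\[
\per{1,2,1,2,4,1,2,1,\,(2,1)^n,\,2,1,1,3,2,2,\,(1,2)^n}\in\Q(\sqrt3).
\]
\end{ex}

\begin{ex}
For $\pat A=(1)$ we get $\pat B=(1,3)$, $\pat C=(2,4)$ and
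\[
\per{1,3,1^n,2,4,1^n}=\frac{5-2z_n}{3-z_n},\qquad
z_n=\varphi-\frac{\sqrt5-1}{1+(-\varphi^2)^{n+4}} .
\]
Up to reversal and rotation, these are the periods of McMullen's sequence
$\per{1,4,2,3}$, $\per{1,1,4,2,1,3},\dots$ in \cite{mcmullen}. By
Proposition~\ref{four}, no nonconstant family of this shape in $\Q(\sqrt5)$ has a
smaller bound.
\end{ex}

\end{document}
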